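\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,microtype,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\gen}[1]{\langle #1\rangle}

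\title[Simplifying by auxiliary equations]{Simplifying the general matrix differential equation by auxiliary equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the general $n\times n$ matrix differential equation cannot be brought to fewer than $n-1$ parameters by a gauge transformation over a Liouvillian extension. The bound is sharp and solves a problem of Tsui. It persists if one may also solve any number of auxiliary linear differential equations, of any order, with at most $n-2$ parameters each. Thus the analogue of resolvent degree for linear differential equations is exactly $n-1$. We also allow nonlinear auxiliary equations without singular solutions, and we give lower bounds for other groups.
\end{abstract}

\maketitle

\section{Introduction}

How far a polynomial can be simplified depends on which auxiliary equations one is willing to solve. With rational Tschirnhaus transformations alone, the general quintic needs two parameters \cite{BR}. With radicals, Bring reduced it to one. The \emph{resolvent degree} $\mathrm{RD}(n)$ is the least $d$ such that the general polynomial of degree $n$ can be solved by a succession of algebraic equations in at most $d$ parameters each \cite{Bra,FW}. The algebraic form of Hilbert's thirteenth problem asks whether $\mathrm{RD}(7)=3$. Reichstein and Scavia \cite{RS} recently showed that $\mathrm{RD}(n)\le n-2-\lfloor\sqrt{n-2}\rfloor$ for $n\ge5$, but it is not known whether $\mathrm{RD}(n)$ ever exceeds $1$.

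In this paper we solve the corresponding problem for linear differential equations.

Fix a differential field $(F,\delta)$ of characteristic zero. The \emph{number of parameters} of a matrix, an operator or a differential polynomial is the differential transcendence degree over $F$ of the differential field generated by its coefficients. Let $A=(a_{ij})$ be an $n\times n$ matrix of differential indeterminates, and let $K=F\gen{a_{ij}}$. We call $\delta(Y)=AY$ the \emph{general equation}. It is \emph{gauge equivalent} over an extension $L$ of $K$ to $\delta(Z)=BZ$ if $B=QAQ^{-1}+\delta(Q)Q^{-1}$ for some $Q\in\GL_n(L)$.

A cyclic vector turns the general equation into a scalar equation
\begin{equation}\label{eq:scalar}
y^{(n)}+b_{n-1}y^{(n-1)}+\cdots+b_0y=0
\end{equation}
with $n$ parameters. The main theorem of Tsui \cite{Tsui} is that no gauge transformation over $K$ does better. Multiplying $y$ by $e^{\int b_{n-1}/n}$ leaves $n-1$ parameters, and \cite[Section 1]{Tsui} poses the problem of finding the minimum over all towers of exponential extensions. We find the minimum over a much larger class of towers.

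Let $P$ be an irreducible differential polynomial of order $m$ in one variable $X$ over a differential field $L$. A zero $y$ of $P$ in an extension of $L$ is \emph{generic} if $L\gen y$ has transcendence degree $m$ over $L$. It is \emph{singular} if it is also a zero of $\partial P/\partial X^{(m)}$. We call an extension $L'/L$ \emph{auxiliary} if it has one of the following forms; new constants are allowed.
\begin{enumerate}[label=(\Roman*)]
\item $L'/L$ is algebraic.
\item $L'$ is generated by the entries of a fundamental solution matrix of an equation $\delta(Z)=BZ$ over $L$, of any size. Either $B$ has fewer than $n-1$ parameters, or the Lie algebra of the differential Galois group over $\overline L$ contains no copy of $\mathfrak{sl}_n$.
\item $L'=L\gen y$, where $y$ is a generic zero of an irreducible differential polynomial $P$ that has no singular zeros in any extension of $L$. Either $P$ has fewer than $n-1$ parameters, or its order is less than $n-1$.
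\end{enumerate}
Type (II) includes exponentials, integrals, and all homogeneous linear equations of order less than $n$. The condition on singular zeros in (III) holds for every equation $y^{(m)}=R(y,\dots,y^{(m-1)})$ with $R$ a polynomial, and for every equation $\delta(y)=R(y)$ with $R$ a rational function.

\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
Let $n\ge2$, and let $L/K$ be a finite tower of auxiliary extensions. Then the general equation is irreducible over $L$, and every equation gauge equivalent to it over $L$ has at least $n-1$ parameters.
\end{introthm}

In particular, the answer to Tsui's problem is $n-1$. Next define the \emph{differential resolvent degree} $\mathrm{RD}^\delta(n)$ to be the least $d$ such that the general equation can be solved in a tower of algebraic extensions and Picard-Vessiot extensions for equations with at most $d$ parameters. One exponential reduces \eqref{eq:scalar} to $n-1$ parameters, so Theorem \ref{intro:main} gives
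\[
\mathrm{RD}^\delta(n)=n-1\qquad\text{for all }n\ge2.
\]
The bound on the order in (III) is also sharp. Indeed, the Riccati equation of \eqref{eq:scalar} has order $n-1$ and no singular zeros, and any zero of it makes \eqref{eq:scalar} reducible.

Our second result puts no condition on singular zeros.

\begin{introthm}[Theorem \ref{thm:closed}]\label{intro:closed}
Let $n\ge2$. There is a differential field $k\supseteq K$ with the following properties.
\begin{enumerate}
\item Every differential polynomial over $k$ of positive degree that has at most $n-2$ parameters, or order at most $n-2$, has a zero in $k$.
\item Every equation $\delta(Z)=BZ$ over $k$ with at most $n-2$ parameters has a fundamental solution matrix over $k$.
\item Over $k$, the general equation is irreducible and needs $n-1$ parameters.
\end{enumerate}
\end{introthm}

Theorem \ref{intro:closed} supplies \emph{some} zero of each equation, which may be singular. We have not been able to remove the condition on singular zeros from Theorem \ref{intro:main}. For example, we do not treat the generic zero of $\delta(y)^2=a^2(y^3-1)$, where $a\in L$.

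There is a long line of work on solving linear differential equations by equations of lower \emph{order}; see Singer \cite{Sin} and Nguyen \cite{Ngu}. Freitag, Jimenez and Nagloo \cite[Theorem C]{FJN} show that an equation with group $\GL_n$ cannot be solved by nonlinear equations of order at most $n-2$, with no condition on singular zeros. These results do not count parameters, and they do not cover auxiliary equations of large order. The only earlier lower bound on parameters that we know for the general equation is that of \cite{Tsui}, over $K$ itself.

The proof has two parts. First we replace $A$ by $\theta^{-1}A$ for a small constant $\theta$. The characteristic polynomial of $A$ then survives every gauge transformation over the field of series in $\theta$, and this bounds the number of parameters. Inside the series field we take a maximal subfield over which the adjoint equation stays irreducible, and we show that it already solves many auxiliary equations. Second, we adjoin the missing solutions through further series fields, and show that nothing is lost in doing so.

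Several ingredients adapt known ideas. Expansion in powers of an exponential goes back to Liouville and Ritt; see \cite{Kho}. The Newton polygon method in differential Hahn fields comes from \cite{Sca,ADH,Hak}. Proposition \ref{prop:modules}(2) and Lemma \ref{lem:charpoly} are variants of formal reduction with a small parameter \cite{Was} and of a theorem of Christol and Dwork \cite{CD}. Lemma \ref{lem:disjoint} is the Morley sequence argument of stability theory. Fields closed under equations with few parameters are used for resolvent degree in \cite{Rei}. We prove the versions that we need.

Section \ref{sec:main} works with any Lie algebra in place of $\mathfrak{gl}_n$; the lower bound is then the rank of any simple quotient. We do not know whether this is sharp in general. Section \ref{sec:further} treats generic Picard-Vessiot extensions and changes of the independent variable. It also gives a new proof of Tsui's theorem, and corrects an intermediate statement of \cite{Tsui}.

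\section{Background}

Our references are \cite{Kol} and \cite{vdPS}. Differential fields contain $F$, and $C_k$ is the field of constants of $k$. We abbreviate ``differentially algebraic'' to ``$\delta$-algebraic''. The degree of a differential polynomial is its total degree.

\subsection{Differential modules and parameters}
A \emph{module} over a differential field $k$ means a finite-dimensional differential module $(N,\nabla)$. We write $N_{k'}$ for its base change to $k'$. The equation $\delta(Z)=BZ$ corresponds to $k^m$ with $\nabla=\delta-B$, and gauge equivalence corresponds to isomorphism. Let $\ed(N)$ be the least number of parameters of a matrix $B$ for $N$.

\begin{lemma}\label{lem:sub}
Let $N'$ be a subquotient of a module built from $N$ by direct sums, tensor products and duals. Then $\ed(N')\le\ed(N)$.
\end{lemma}

\begin{proof}
These three operations preserve a field of definition. So let $W$ be a submodule of $(k^m,\delta-B)$, where $B$ has entries in a differential subfield $E$. After permuting coordinates, $W$ is the graph of a matrix $U$. In block notation, its stability under $\nabla$ reads
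\begin{equation}\label{eq:riccati}
\delta(U)=B_{21}+B_{22}U-UB_{11}-UB_{12}U.
\end{equation}
So $E(U)$ is a differential field that is $\delta$-algebraic over $E$. Both $W$ and $k^m/W$ have matrices over $E(U)$.
\end{proof}

Let $e$ be a cyclic vector of a module $N$ of dimension $m$. Let
\[
P_e=\partial^m+c_1\partial^{m-1}+\cdots+c_m
\]
be the operator with $P_e(\nabla)e=0$, and put $P_e^\natural=P_e(\partial-c_1/m)$. This is the operator of $e$ for the twisted connection $\nabla+c_1/m$. It has no $\partial^{m-1}$ term, and its coefficients are universal differential polynomials in the $c_j$. For $g\in k^\times$ we have $P_{ge}=P_e(\partial-\delta(g)/g)$, so $P_{ge}^\natural=P_e^\natural$.

A module is irreducible exactly when it is nonzero and all its nonzero vectors are cyclic. For irreducible $N$, let $\pd(N)$ be the least number of parameters of $P_e^\natural$ over all $e\neq0$. Taking $e$ from an optimal basis gives
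\begin{equation}\label{eq:pd}
\pd(N)\le\ed(N).
\end{equation}

The field $k$ is \emph{linearly surjective} if every nonzero linear differential operator over $k$ maps $k$ onto $k$. By cyclic vectors, this is equivalent to the surjectivity of $\nabla$ on every irreducible module. By the snake lemma, it is then equivalent to the surjectivity of $\nabla$ on every module. Applying this to modules $\Hom(N'',N')$ shows that all modules over such a field are semisimple.

\subsection{Picard-Vessiot extensions}
Let $C_k$ be algebraically closed, and let $\Gal(N)$ be the differential Galois group of a module $N$ over $k$. We use the Galois correspondence \cite[Proposition 1.34]{vdPS}. We also use the equivalence between the tensor category generated by $N$ and the representations of $\Gal(N)$ \cite[Theorem 2.33]{vdPS}. In particular, $N$ is semisimple if and only if $\Gal(N)$ is reductive. The dimension of $\Gal(N)$ is the transcendence degree of the Picard-Vessiot field, and $\Gal(N)$ is connected if $k$ is algebraically closed.

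Let $k'\supseteq k$ have an algebraically closed field of constants $C'$. Then $\Gal(N_{k'})$ is a closed subgroup of the base change of $\Gal(N)$ to $C'$. It is the whole group if $k'=kC'$, and it has finite index if $k'/k$ is algebraic.

\subsection{Linear disjointness}

\begin{lemma}\label{lem:disjoint}
Let $k/E$ and $R/E$ be differential field extensions, with $R/E$ $\delta$-algebraic. Suppose that every element of $k$ that is $\delta$-algebraic over $E$ lies in $E$. Then $k\otimes_ER$ is a simple differential ring. In particular, $k$ and $R$ are linearly disjoint over $E$ in any common differential extension.
\end{lemma}

\begin{proof}
Suppose that $k\otimes_E R$ has a nonzero maximal differential ideal. This ideal is prime; let $\Lambda$ be the fraction field of the quotient. Then there are $E$-linearly independent $x_0,\dots,x_s\in R$ and a relation $x_0=\sum_{i=1}^s f_ix_i$ in $\Lambda$ with $f_i\in k$. Taking $s$ minimal, we may assume that $x_1,\dots,x_s$ are $k$-linearly independent in $\Lambda$.

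Let $x_{ij}$ be the copy of $x_i$ in the $j$th factor of $\Lambda\otimes_k\cdots\otimes_k\Lambda$, with $s$ factors. The determinant of $(x_{ij})_{1\le i,j\le s}$ is the antisymmetrization of $x_1\otimes\cdots\otimes x_s$, so it is nonzero. In characteristic zero this tensor product is reduced and its minimal primes are differential. Choose a minimal prime that does not contain the determinant, and pass to the fraction field of the quotient. There, Cramer's rule expresses each $f_i$ rationally in the $x_{ij}$, which are $\delta$-algebraic over $E$. So $f_i\in E$, contradicting the choice of $x_0,\dots,x_s$.
\end{proof}

\section{Differential Hahn fields}\label{sec:hahn}

In this section, $k$ is an algebraically closed and linearly surjective differential field, and $a\in k$. Let $\Omega=k((\theta^\Q))$ be the field of series with well-ordered support in $\Q$, with the derivation
\[
\delta\Bigl(\sum c_s\theta^s\Bigr)=\sum\bigl(\delta(c_s)+sac_s\bigr)\theta^s.
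\]
We call $\Omega$ the \emph{Hahn extension} of $k$ with $\delta(\theta)=a\theta$. Let $v$ be its valuation, $\cO$ its valuation ring and $\fm$ the maximal ideal. The valuation of a matrix or a polynomial is the least valuation of a coefficient.

The field $\Omega$ is algebraically closed. It is also spherically complete: every chain of \emph{balls} $y+\theta^s\cO$ has a common point. We have $\delta(g)/g\in\cO$ for all $g\in\Omega^\times$. The residue map $\cO\to k$, written $x\mapsto\bar x$, is a differential homomorphism over $F$. Hence \emph{taking residues does not increase the number of parameters}.

\subsection{Zeros of differential polynomials}
Let $P\in\Omega\{X\}$ have positive degree, and let $\fb=y+g\cO$ be a ball. Choose $h\in\Omega$ with $v(h)=v(P(y+gX))$, and let $P_\fb\in k\{X\}$ be the residue of $P(y+gX)/h$. Other choices of $y,g,h$ change $P_\fb$ by a nonzero factor and a substitution $X\mapsto u+wX$ with $u\in k$ and $w\in k^\times$. So the degree of $P_\fb$, and whether it has a zero in $k$, depend only on $\fb$.

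The elements $g^{-1}(gX)^{(i)}$ are obtained from the $X^{(i)}$ by a unitriangular matrix over $\cO$. Hence $v(Q(gX))=v(Q)+jv(g)$ if $Q$ is homogeneous of degree $j$. Let $P_{y,j}$ be the homogeneous part of degree $j$ of $P(y+X)$. For $\fb=y+\theta^s\cO$, it follows that $\deg P_\fb$ is the largest $j$ that minimizes $v(P_{y,j})+js$. In particular, $\deg P_\fb$ does not increase when $\fb$ shrinks, and it is positive on all large balls. If $P(y)\ne0$, then $\deg P_\fb\ge1$ exactly when
\[
s\le s(y):=\max_{j\ge1}\frac{v(P(y))-v(P_{y,j})}{j}.
\]

\begin{lemma}\label{lem:newton}
Let $\deg P_\fb\ge1$. Suppose that $P_{\fb'}$ has a zero in $k$ for every ball $\fb'\subseteq\fb$ with $\deg P_{\fb'}\ge1$. Then $P$ has a zero in $\fb$. The hypothesis holds if $\deg P_\fb=1$.
\end{lemma}

\begin{proof}
Suppose that $P$ has no zero in $\fb$, and consider the balls $\fb'\subseteq\fb$ with $\deg P_{\fb'}\ge1$. A nonempty chain of them has a common point $y$, and $y+\theta^{s(y)}\cO$ is a lower bound for the chain. So there is a minimal such ball $\fb'=y+\theta^s\cO$. Since $P_{\fb'}$ has a zero, we may choose the center $y$ so that $P_{\fb'}(0)=0$. Then $v(P(y))>v(P_{y,j})+js$ for some $j\ge1$. So $s(y)>s$, contradicting minimality.

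If $\deg P_\fb=1$, then each $P_{\fb'}$ in question has degree one. It has a zero because $k$ is linearly surjective.
\end{proof}

\begin{prop}\label{prop:zeros}
The field $\Omega$ is linearly surjective. Moreover, for each $r\ge1$, each of the following properties passes from $k$ to $\Omega$.
\begin{enumerate}
\item Every differential polynomial of positive degree and order less than $r$ has a zero.
\item Every differential polynomial of positive degree with fewer than $r$ parameters has a zero.
\end{enumerate}
\end{prop}

\begin{proof}
The degree and the order of $P_\fb$ are at most those of $P$. So linear surjectivity and (1) follow from Lemma \ref{lem:newton}.

For (2), let the coefficients of $P$ generate $E$, of differential transcendence degree less than $r$ over $F$. Let $\fb=y+g\cO$ be a ball with $m=\deg P_\fb\ge1$. By Lemma \ref{lem:newton}, it suffices to show that $P_\fb$ has a zero in $k$.

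We first find a center of $\fb$ that is $\delta$-algebraic over $E$. Consider the $(m-1)$-fold partial derivatives of $P(y+gX)/h$ with respect to the variables $X^{(i)}$. Their residues have degree at most one, and at least one has degree exactly one. By the chain rule and the unitriangularity above, these derivatives span the same $\cO$-module as the polynomials $g^{m-1}h^{-1}Q(y+gX)$, where $Q$ runs over the $(m-1)$-fold partial derivatives of $P$. Hence $\deg Q_\fb=1$ for one such $Q$. By Lemma \ref{lem:newton}, this nonzero element of $E\{X\}$ has a zero in $\fb$. We take that zero as the center $y$.

If $P_\fb(0)=0$, we are done. Otherwise $v(P(y))=v(P_{y,m})+mv(g)$. So we may take $h=P(y)$, and we may take $g$ to be an $m$th root of an element of $E\gen y$. Then $P(y+gX)/h$ has fewer than $r$ parameters, and so does its residue $P_\fb$. By assumption, $P_\fb$ has a zero in $k$.
\end{proof}

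\subsection{Modules}

\begin{prop}\label{prop:modules}
The following hold.
\begin{enumerate}
\item If $N$ is an irreducible module over $k$, then $N_\Omega$ is irreducible and $\pd(N_\Omega)\ge\pd(N)$.
\item Every irreducible module over $\Omega$ is the tensor product of a one-dimensional module with $N_\Omega$, for some irreducible module $N$ over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). Let $m=\dim N$ and $0\neq e\in N_\Omega$. Scaling $e$ does not affect its cyclicity or $P_e^\natural$. So assume that $e\in N\otimes_k\cO$ has residue $\bar e\ne0$. Since $\bar e$ is cyclic, $e,\nabla e,\dots,\nabla^{m-1}e$ is a basis of $N\otimes_k\cO$. Thus $e$ is cyclic, and $P_e$ has coefficients in $\cO$ and residue $P_{\bar e}$. Hence $P_e^\natural$ has residue $P_{\bar e}^\natural$, and so it has at least $\pd(N)$ parameters.

(2). Let $e\neq 0$ be a vector in an irreducible module of dimension $m$ over $\Omega$. After twisting by a one-dimensional module, we may assume that $c_1=0$ in $P_e$. We claim that all $c_j$ lie in $\cO$.

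If not, then $s=\max_j(-v(c_j)/j)$ is positive. In the basis $\theta^{si}\nabla^ie$, $0\le i<m$, we have $\theta^s\nabla=\theta^s\delta-B$ with $B$ over $\cO$. The matrix $-\bar B$ has characteristic polynomial $\lambda^m+\sum_j\overline{\theta^{sj}c_j}\,\lambda^{m-j}$. This polynomial is not $\lambda^m$ and has no $\lambda^{m-1}$ term, so it has two distinct roots. After a change of basis over $k$, we may assume that $\bar B=\diag(S_1,S_2)$, where the blocks have no common eigenvalue. As in \eqref{eq:riccati}, the graph of $U$ is a submodule if
\[
US_1-S_2U=B_{21}+(B_{22}-S_2)U-U(B_{11}-S_1)-UB_{12}U-\theta^s\delta(U).
\]
The left side is an invertible linear operator defined over $k$. On matrices over $\cO$, the right side takes values over $\cO$ and raises the valuation of differences by at least a fixed $\varepsilon>0$. Since $\Omega$ is complete, the contraction principle gives a solution $U$. This contradicts irreducibility and proves the claim.

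So the module has a matrix $B_0+B_1$, with $B_0$ over $k$ and $v(B_1)>0$. The operator $U\mapsto\delta(U)-[B_0,U]$ acts on the coefficient of $\theta^s$ by $U_s\mapsto\delta(U_s)+saU_s-[B_0,U_s]$. Each of these maps is surjective on matrices over $k$. Choosing a $\Q$-linear right inverse of each, we obtain an additive right inverse $\rho$ over $\Omega$ with $v(\rho(U))\ge v(U)$. The contraction $U\mapsto-\rho((I+U)B_1)$ has a fixed point with $v(U)>0$. Then $Q=I+U$ is invertible and satisfies $\delta(Q)+Q(B_0+B_1)=B_0Q$. So the module is $N_\Omega$ for $N=(k^m,\delta-B_0)$, and $N$ must be irreducible.
\end{proof}

The next lemma is the source of all our lower bounds.

\begin{lemma}\label{lem:charpoly}
Suppose that $\delta(\theta)=0$. Let $B$ be an $m\times m$ matrix over $\cO$, and let $e$ be any cyclic vector of $(\Omega^m,\delta-\theta^{-1}B)$. Then the coefficients $c_j$ of $P_e$ satisfy $\theta^jc_j\in\cO$ and
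\[
\lambda^m+\sum_{j=1}^m\overline{\theta^jc_j}\,\lambda^{m-j}=\det(\lambda+\bar B).
\]
In particular, $P_e$ has at least as many parameters as $\det(\lambda+\bar B)$. If $\bar B$ has trace zero, the same is true of $P_e^\natural$.
\end{lemma}

\begin{proof}
Put $D=\theta\nabla$, so that $D(fx)=fDx+\theta\delta(f)x$. If $D$ preserves a free $\cO$-lattice, then it acts $k$-linearly on that lattice modulo $\fm$. For the lattice $\cO^m$, this action is $-\bar B$.

Since $\cO$ is a valuation ring, $\cO^m$ has a basis $f_1,\dots,f_m$ such that, for each $i$, the vectors $f_1,\dots,f_i$ have the same $\Omega$-span as $e,\dots,D^{i-1}e$. Then $Df_i=\sum_{j\le i+1}H_{ji}f_j$, where $H$ is a matrix over $\cO$ with $H_{i+1,i}\ne0$ for $i<m$. Define $g_i$ by $e=g_1f_1$ and $g_{i+1}=H_{i+1,i}g_i$. In the basis $u_i=g_if_i$, the matrix of $D$ is
\[
\diag(g_i)^{-1}H\diag(g_i)+\theta\diag(\delta(g_i)/g_i).
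\]
The first term has entries in $\cO$, ones on the subdiagonal, and the same characteristic polynomial as $H$. The second term has entries in $\fm$. So $D$ preserves the lattice $\bigoplus\cO u_i$, and modulo $\fm$ it has characteristic polynomial $\det(\lambda+\bar B)$ there.

Because of the ones on the subdiagonal, $e,De,\dots,D^{m-1}e$ is also a basis of this lattice. Since $D^me=-\sum_j\theta^jc_jD^{m-j}e$, the formula follows. Adjoining the constant $\theta$ adds no parameters, which gives the second statement. If $\bar B$ has trace zero, then $\theta c_1\in\fm$. The twist $\nabla+c_1/m$ then has the same $\bar B$, and we apply the second statement to it.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

From now on $F$ is algebraically closed, with constants $C$. This costs nothing for Theorems \ref{intro:main} and \ref{intro:closed}. Indeed, the fields that we construct over $\overline F$ contain $F\gen{a_{ij}}$, parameters are counted the same over $F$ and $\overline F$, and Proposition \ref{prop:embed} does not need $L$ to contain $\overline F$.

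Let $\fh\subseteq\mathfrak{gl}_n(C)$ be a Lie subalgebra with basis $A_1,\dots,A_q$. Let $a_1,\dots,a_q$ be differential indeterminates, and put
\[
K=F\gen{a_1,\dots,a_q},\qquad A=\sum_ia_iA_i,\qquad M=(K^n,\delta-A).
\]
Let $\fg$ be a simple quotient of $\fh$, of rank $r$, and let $G$ be its adjoint group. The module $\cA=(\fg\otimes_CK,\delta-\ad A)$ is a subquotient of $\End(M)$. We define auxiliary extensions as in the introduction, with $\fg$ and $r$ in place of $\mathfrak{sl}_n$ and $n-1$. The introduction is the case $\fh=\mathfrak{gl}_n$.

\begin{lemma}\label{lem:adjoint}
The module $\cA_{\overline K}$ is irreducible. If $k\supseteq K$ is algebraically closed and $\cA_k$ is irreducible, then $\Gal(\cA_k)=G$, acting by the adjoint representation.
\end{lemma}

\begin{proof}
The derivations $D_{ij}=\partial/\partial a_i^{(j)}$ extend to $\overline K$. They satisfy $[D_{ij},\delta]=D_{i,j-1}$ for $j\ge1$, and $[D_{i0},\delta]=0$. Write a submodule $W$ of $\cA_{\overline K}$ as the graph of a matrix $U$, which satisfies \eqref{eq:riccati} with $B=\ad A$. Suppose that some $D_{ij}(U)$ is nonzero, and take $j$ maximal. Applying $D_{i,j+1}$ to \eqref{eq:riccati} gives $D_{ij}(U)=0$, a contradiction. So every $D_{ij}$ kills $U$. Applying $D_{i0}$ now shows that $W$ is stable under $\ad A_i$. Thus $W$ is an ideal of the simple Lie algebra $\fg\otimes\overline K$.

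Since $\nabla$ is a derivation of the bracket, the solution space of $\cA_k$ is a Lie algebra $V\cong\fg\otimes C_k$. The connected group $\Gal(\cA_k)$ acts on $V$ by automorphisms, so it lies in $G$. Its Lie algebra is a nonzero invariant subspace of $\Lie(G)=V$, hence all of $V$.
\end{proof}

\begin{defi}
A differential field $k\supseteq K$ is \emph{obstructing} if the following hold.
\begin{enumerate}[label=(O\arabic*)]
\item $k$ is linearly surjective.
\item Every differential polynomial over $k$ of positive degree that has order less than $r$, or fewer than $r$ parameters, has a zero in $k$. In particular, $k$ is algebraically closed.
\item $\cA_k$ is irreducible and $\pd(\cA_k)\ge r$.
\item If $N$ is an irreducible module over $k$ with $\dim N>1$, then $\End(N)$ has a submodule isomorphic to $\cA_k$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:stable}
A Hahn extension of an obstructing field is obstructing. So is the union of a chain of obstructing fields.
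\end{prop}

\begin{proof}
For a Hahn extension, (O1) and (O2) follow from Proposition \ref{prop:zeros}. Conditions (O3) and (O4) follow from Proposition \ref{prop:modules}, since twisting by a one-dimensional module does not change $\End(N)$. For a union, each polynomial, vector or module is defined over some member of the chain.
\end{proof}

\begin{prop}\label{prop:exists}
There exists an obstructing field.
\end{prop}

\begin{proof}
Let $\alpha_1,\dots,\alpha_q$ be differential indeterminates over $F$, and let $k_0$ be a differentially closed field containing $F\gen{\alpha_1,\dots,\alpha_q}$. Let $\Omega$ be the Hahn extension of $k_0$ with $\delta(\theta)=0$. We embed $K$ in $\Omega$ by $a_i\mapsto\theta^{-1}\alpha_i$. By Propositions \ref{prop:zeros} and \ref{prop:modules}(2), every differential polynomial of positive degree over $\Omega$ has a zero in $\Omega$, and every irreducible module over $\Omega$ has dimension one.

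By Lemma \ref{lem:adjoint} and Zorn's lemma, there is a maximal algebraically closed differential subfield $k$ of $\Omega$ such that $K\subseteq k$ and $\cA_k$ is irreducible. We show that $k$ is obstructing.

\emph{Proof of \textup{(O3)}.} Let $B$ be the matrix of $\ad(\sum\alpha_iA_i)$ on $\fg$; it has trace zero. The coefficients of $\det(\lambda+B)$ lie in $C[\alpha_1,\dots,\alpha_q]$. Restricting to a Cartan subalgebra of $\fg$ shows that $r$ of them are algebraically independent over $C$. Extend these to a transcendence basis of $C(\alpha_1,\dots,\alpha_q)$. This basis has $q$ elements, and the $\alpha_i$ are algebraic over it, so it is differentially independent over $F$. Thus $\det(\lambda+B)$ has at least $r$ parameters. Every nonzero $e\in\cA_k$ is cyclic in $\cA_\Omega$, so Lemma \ref{lem:charpoly} gives $\pd(\cA_k)\ge r$.

For the other conditions, let $\cU\supseteq\Omega$ be differentially closed, with constants $C'$, and put $k'=kC'$. Galois groups over $k'$ are the base changes of those over $k$, and we let them act on Picard-Vessiot fields inside $\cU$. Let $T$ be the Picard-Vessiot field of $\cA$ over $k'$; its group is $G$. We use maximality in the following form.
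\begin{enumerate}
\item[$(*)$] If $k'\subseteq E\subseteq\cU$ is a differential field with $\Gal(ET/E)=G$, then $E\cap\Omega=k$.
\end{enumerate}
Indeed, $G$ is connected, so it remains the group over $\overline E$. Hence $\cA$ is irreducible over $\overline E\cap\Omega$, and this field equals $k$. The Galois correspondence turns $(*)$ into the following statement.
\begin{enumerate}
\item[$(**)$] Let $N$ be a module over $k$. Let $x\in\Omega$ lie in the Picard-Vessiot field of $N\oplus\cA_k$ over $k'$. If the stabilizer of $x$ in $\Gal(N\oplus\cA_k)$ maps onto $G$, then $x\in k$.
\end{enumerate}

\emph{Proof of \textup{(O4)}.} Let $N$ be irreducible with $\dim N>1$. Put $H=\Gal(N)$ and $\Gamma=\Gal(N\oplus\cA_k)\subseteq H\times G$. The intersection $\Gamma\cap(1\times G)$ is normal in $G$, so it is trivial or all of $G$.

Suppose that it is all of $G$. Choose a one-dimensional submodule of $N_\Omega$. Over $\cU$ it is spanned by a horizontal vector. The ratios of the coordinates of this vector lie in $\Omega$ and are fixed by $1\times G$. By $(**)$ they lie in $k$, contradicting the irreducibility of $N$.

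So $\Gamma\cong H$, and $G$ is a quotient of $H$. Since $H$ is reductive, the representation $\Lie(G)$ is a summand of $\Lie(H)$. The latter lies in the solution space of $\End(N)$. Therefore $\cA_k$ embeds in $\End(N)$.

\emph{Proof of \textup{(O1)}.} Let $N$ be irreducible with solution space $V$, and let $b\in N$. Choose $x\in N_\Omega$ with $\nabla x=b$. Let $\widetilde N=N\oplus k\eta$ with $\nabla\eta=-b$, so that $x+\eta$ is horizontal. Put $\Gamma=\Gal(\widetilde N\oplus\cA_k)$, and let $\Gamma_0$ be the kernel of $\Gamma\to\Gal(N\oplus\cA_k)$. The group $\Gamma_0$ acts faithfully by translations on the affine space $x+V$. It is therefore a subrepresentation of $V$, so it is $0$ or $V$.

If $\Gamma_0=0$, then $\Gamma$ is reductive. So $\widetilde N$ splits, and $b\in\nabla N$. If $\Gamma_0=V$, then the stabilizer of $x$ maps onto $\Gamma/\Gamma_0$, and hence onto $G$. Then $x\in N$ by $(**)$.

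\emph{Proof of \textup{(O2)}.} Let $P$ be as in (O2), and let $y\in\Omega$ be a zero of $P$. We show that $y\in k$.

Suppose first that $P$ has order less than $r$. Then $E=k'\gen y$ has transcendence degree less than $r$ over $k'$, so $H=\Gal(ET/E)$ has codimension less than $r$ in $G$. If $H\neq G$, then the simple group $G$ acts faithfully on $G/H$. A maximal torus then acts generically freely, which forces $\dim G/H\ge r$. So $H=G$, and $(*)$ applies.

Now suppose that $P$ has fewer than $r$ parameters. Let $R$ be the differential field of all elements of $\cU$ that are $\delta$-algebraic over the differential field generated by $F$ and the coefficients of $P$. It contains $y$ and $C'$. The field $R_1=R\cap T$ is stable under $G$. Since $G$ is simple, $k'R_1$ is either $k'$ or $T$.

In the first case, $R_1\subseteq k'$. By Lemma \ref{lem:disjoint}, $T$ and $R$ are linearly disjoint over $R_1$. So $T$ and $E=k'R$ are linearly disjoint over $k'$. Hence $\Gal(ET/E)=G$, and $(*)$ applies.

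We finish by ruling out the second case, in which $T\subseteq kR$. Put $R_0=R\cap k$. By Lemma \ref{lem:disjoint}, the ring $S=k[R]\cong k\otimes_{R_0}R$ is a simple differential ring. Let $w\neq0$ be a horizontal vector of $\cA_T$. The elements $f\in S$ with $fw\in\cA_k\otimes_kS$ form a nonzero differential ideal. So $w$ lies in $\cA_k\otimes_kS=\cA_k\otimes_{R_0}R$. Write $w=\sum_ix_i\otimes z_i$, a finite sum with the $z_i\in R$ linearly independent over $R_0$. Choose $R_0$-linear maps $\varphi_i\colon R\to R_0$ with $\varphi_i(z_i)=1$ and $\varphi_i(z_j)=0$ for $j\ne i$. Applying $1\otimes\varphi_i$ to $\nabla w=0$ gives
\[
\nabla x_i=-\sum_j\varphi_i(\delta(z_j))\,x_j.
\]
So the $x_i$ span a nonzero module $N$ over $R_0$. The map $N_k\to\cA_k$ is surjective, because $\cA_k$ is irreducible. Since $R_0$ has differential transcendence degree less than $r$ over $F$, Lemma \ref{lem:sub} gives $\ed(\cA_k)<r$. This contradicts (O3) and \eqref{eq:pd}.
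\end{proof}

We next show that obstructing fields absorb auxiliary extensions.

\begin{lemma}\label{lem:diagonal}
Let $N$ be a module over an obstructing field $k$. Suppose that $\ed(N)<r$, or that $\Lie(\Gal(N))$ contains no copy of $\fg\otimes C_k$. Then $N$ is a direct sum of one-dimensional modules.
\end{lemma}

\begin{proof}
By (O1), $N$ is semisimple. If it has an irreducible summand of dimension greater than one, then $\cA_k$ embeds in $\End(N)$ by (O4). Then $\ed(N)\ge r$ by Lemma \ref{lem:sub}, \eqref{eq:pd} and (O3). Also $\Gal(N)$ maps onto $G$, so its Lie algebra contains $\fg\otimes C_k$ by Levi's theorem.
\end{proof}

\begin{prop}\label{prop:embed}
Let $L$ be a differential subfield of an obstructing field $k$, and let $L'/L$ be auxiliary. Then $L'$ embeds over $L$ in an obstructing field containing $k$.
\end{prop}

\begin{proof}
\emph{Type \textup{(I)}.} The field $k$ is algebraically closed, and derivations extend uniquely to algebraic extensions.

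\emph{Type \textup{(II)}.} Write $L'=L(Z)$, and let $N$ be the module of the equation. A copy of $\fg$ in $\Lie(\Gal(N_k))$ would give one in $\Lie(\Gal(N_{\overline L}))$, by the Nullstellensatz. So Lemma \ref{lem:diagonal} applies to $N_k$, and there is an invertible matrix $Q$ over $k$ such that $QZ$ satisfies a diagonal equation.

Form a differential compositum $\Lambda=kL'$ over $L$, using a maximal differential ideal of $k\otimes_LL'$. It is generated over $k$ by the entries $z$ of $QZ$, and these satisfy $\delta(z)\in kz$. Choose among them a transcendence basis $z_1,\dots,z_s$ of $\Lambda/k$. Starting from $k$, form $s$ successive Hahn extensions, with $\delta(\theta_i)/\theta_i=\delta(z_i)/z_i$. The resulting field is obstructing by Proposition \ref{prop:stable}. The map $z_i\mapsto\theta_i$ embeds the differential field $k(z_1,\dots,z_s)$ in it, and this embedding extends to the algebraic extension $\Lambda$.

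\emph{Type \textup{(III)}.} Let $P$ have order $m$; we may assume that $m\ge1$. By (O2), $P$ has a zero $y_0\in k$. This zero is not singular, so the linearization
\[
\ell=\sum_{i=0}^m\frac{\partial P}{\partial X^{(i)}}(y_0)\,\partial^i
\]
has order $m$. If $P$ has fewer than $r$ parameters, then so does $\ell$, since $y_0$ is $\delta$-algebraic over the coefficients of $P$. If $m<r$, then $\mathfrak{gl}_m$ contains no copy of $\fg$. In either case, adjoining to $k$ a fundamental solution matrix for $\ell$ with algebraically independent entries is an extension of type (II). So some obstructing field $k_1\supseteq k$ contains an element $u$ such that $\ell(u)=0$ and $u,\dots,u^{(m-1)}$ are algebraically independent over $k$.

In the Hahn extension of $k_1$ with $\delta(\theta)=0$, we seek a zero of $P$ of the form
\[
y=y_0+u\theta+y_2\theta^2+y_3\theta^3+\cdots.
\]
For $i\ge2$, the coefficient of $\theta^i$ in $P(y)$ is $\ell(y_i)$ plus an expression in the earlier terms. So the $y_i$ exist by (O1).

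Let $f$ be a nonzero differential polynomial over $k$ of order less than $m$, and let $f_j$ be the lowest nonzero homogeneous part of $f(y_0+X)$. The coefficient of $\theta^j$ in $f(y)$ is $f_j(u)\ne0$. So $y$ is a generic zero of $P$ over $L$. All generic zeros of $P$ generate isomorphic differential extensions of $L$, so $L\gen y\cong L'$.
\end{proof}

\begin{thm}\label{thm:main}
Let $L/K$ be a finite tower of auxiliary extensions. Then $\cA_L$ is irreducible and $\ed(M_L)\ge r$. If $\fh=\mathfrak{gl}_n$, then $M_L$ is irreducible.
\end{thm}

\begin{proof}
By Propositions \ref{prop:exists} and \ref{prop:embed}, $L$ embeds over $K$ in an obstructing field $k$. So $\cA_L$ is irreducible. By Lemma \ref{lem:sub}, \eqref{eq:pd} and (O3),
\[
\ed(M_L)\ge\ed(M_k)\ge\ed(\cA_k)\ge\pd(\cA_k)\ge r.
\]
If $\fh=\mathfrak{gl}_n$, then $\cA$ is $\End(M)$ modulo scalars. A proper nonzero submodule $W$ of $M_L$ would give the proper nonzero submodule $\Hom(M_L/W,W)$ of $\cA_L$.
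\end{proof}

\begin{thm}\label{thm:closed}
There is an obstructing field $k$ over which every equation $\delta(Z)=BZ$ with fewer than $r$ parameters has a fundamental solution matrix. We have $\ed(M_k)\ge r$, and $M_k$ is irreducible if $\fh=\mathfrak{gl}_n$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:stable} and transfinite induction, any obstructing field $k_i$ lies in an obstructing field $k_{i+1}$ that contains a nonzero solution of $\delta(z)=az$ for every $a\in k_i$. Start from Proposition \ref{prop:exists}, and let $k$ be the union of such a sequence. Every one-dimensional module over $k$ is trivial, so Lemma \ref{lem:diagonal} gives the first statement. The second follows as in Theorem \ref{thm:main}.
\end{proof}

\section{Generic Picard-Vessiot extensions and other applications}\label{sec:further}

If only algebraic extensions are allowed, then the center of $\fh$ can also contribute parameters. The \emph{rank} of a linear algebraic group is the dimension of a maximal torus.

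\begin{prop}\label{prop:rank}
Let $\fh$ be the Lie algebra of a linear algebraic group $H\subseteq\GL_n$, and define $K$ and $M$ as in Section \ref{sec:main}. Then $\ed(M_{\overline K})\ge\rank H$. In particular, the general $n\times n$ equation needs $n$ parameters over $\overline K$.
\end{prop}

\begin{proof}
Embed $\overline K$ in the field $\Omega$ from the proof of Proposition \ref{prop:exists}. Suppose that $M_{\overline K}$ has a matrix over a differential subfield $E$. Choose $t\in\Omega$ with $\delta(t)=1$. By the cyclic vector theorem \cite[Proposition 2.9]{vdPS}, $M_\Omega$ has a cyclic vector $e$ with $P_e$ defined over $E(t)$. By Lemma \ref{lem:charpoly}, the differential transcendence degree of $E$ over $F$ is at least the number of parameters of $\det(\lambda+\sum\alpha_iA_i)$. Restricting to the Lie algebra of a maximal torus shows, as in the proof of (O3), that this number is at least $\rank H$.
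\end{proof}

Following \cite[Definition 5.1]{Tsui}, an $H$-Picard-Vessiot extension of $F\gen{y_1,\dots,y_m}$, with the $y_i$ differential indeterminates, is \emph{generic} if every $H$-Picard-Vessiot extension is obtained by specializing the $y_i$ in an equation for it.

\begin{cor}
If $H$ is connected, then a generic $H$-Picard-Vessiot extension has $m\ge\rank H$.
\end{cor}

\begin{proof}
The module $M$ of Proposition \ref{prop:rank} has group $H$ over $K$ by \cite{Juan}. By genericity, some module over $K$ with at most $m$ parameters has the same Picard-Vessiot field as $M$. So $M$ lies in the tensor category generated by that module, and $\ed(M)\le m$ by Lemma \ref{lem:sub}.
\end{proof}

We return to $\fh=\mathfrak{gl}_n$. Let $n\ge3$. After solving a linear equation of order two, one can change the independent variable and rescale $y$ in \eqref{eq:scalar} so that two coefficients vanish. This is the Laguerre--Forsyth form \cite[Chapter II]{Wil}. It is defined over a tower of auxiliary extensions and has $n-2$ coefficients. The next result shows that it is optimal.

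\begin{cor}
Let $L/K$ be a finite tower of auxiliary extensions, let $f\in L^\times$, and put $\tilde\delta=f^{-1}\delta$. Suppose that $\delta(Z)=fBZ$, that is, $\tilde\delta(Z)=BZ$, is gauge equivalent over $L$ to the general equation. Then the $\tilde\delta$-field generated over $C$ by the entries of $B$ has differential transcendence degree $d\ge n-2$.
\end{cor}

\begin{proof}
The entries of $\tilde\delta^i(B)$ for $i\le l$ generate a field of transcendence degree $dl+O(1)$ over $C$ \cite[Chapter II]{Kol}. After adjoining $f,\dots,\delta^l(f)$, this field contains the entries of $\delta^i(fB)$ for $i\le l$. So $fB$ has at most $d+1$ parameters, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rem}
The proof of the main theorem in the arXiv version of \cite{Tsui} goes through its Proposition 3.5 and Corollary 3.6. These assert, among other things, that the $\mathbb G_a^n$-extension $F\gen{y_1,\dots,y_n}/F\gen{\delta(y_1),\dots,\delta(y_n)}$ does not descend to fewer than $n$ parameters. This fails for $n\ge3$. Put $x=\delta(y_1)$, $D=\delta(x)^{-1}\delta$ and $z=\sum_{i=1}^nx^{i-1}y_i$. The group $\mathbb G_a^n$ acts faithfully on $F\gen{x,z}$, by adding to $z$ the polynomials in $x$ over $C$ of degree less than $n$. So the extension descends to the Picard-Vessiot extension $F\gen{x,z}/F\gen{x,D^nz}$, which has at most two parameters. The main theorem of \cite{Tsui} is nevertheless correct, by Proposition \ref{prop:rank}. We have used no result of \cite{Tsui} in our proofs.
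\end{rem}

\end{document}
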